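\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\LL}{\mathfrak L}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\half}{\tfrac12}
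\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{\Large\bf Presentations of the Yangians associated with\\
the basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a basic classical Lie superalgebra other than $\psl_{n|n}$.
We prove that the current superalgebra $\g[t]$ has a unique homogeneous
quantization. We give its $J$-presentation and, for every system of simple roots,
a finite presentation and a Drinfeld-type presentation. The arguments are uniform
and cover $G(3)$ and $F(4)$. For $\g=\osp_{N|2m}$ the quantization is the
$R$-matrix Yangian. No Serre-type relations are needed beyond those of $\g$ itself,
with the single exception of $\osp_{1|2}$.
\end{abstract}

\section{Introduction}

The {\em Yangian} of a simple Lie algebra $\g$ was characterized by Drinfeld \cite{d1}
as the unique homogeneous quantization of $\g[t]$. He described it by the finite
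{\em $J$-presentation} and later by a presentation in terms of currents \cite{d2}.
For Lie superalgebras, Drinfeld-type current presentations have been obtained one
family at a time, mostly from the Gauss decomposition of an $R$-matrix Yangian.
Type $A$ is treated in \cite{g,s1,t}. For $\osp_{1|2}$ see \cite{acfr}, and for
$\osp_{N|2m}$ with $N\geqslant3$ see \cite{m}. Molev and Ragoucy \cite{mr} settled
the case of $\osp_{1|2m}$, using two additional generator series and several
families of relations of higher order. Frassek and Tsymbaliuk \cite{ft} dealt with
all $\osp_{N|2m}$ and all parity sequences. They also pointed out that
super Yangians lack uniform $J$- and Drinfeld realizations.

This paper supplies such realizations for all the Lie superalgebras
\begin{equation}\label{list}
\sll_{p|q}\ \ (p>q\geqslant1),\qquad \osp_{N|2m}\ \ (N,m\geqslant1),\qquad
D(2,1;a),\qquad G(3),\qquad F(4).
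\end{equation}
We show that the quantization is unique and find its $J$-presentation
(Theorem~\ref{thm:J}). For an arbitrary Dynkin diagram we then give a finite
presentation with an explicit coproduct (Theorem~\ref{thm:fin}) and a Drinfeld-type
presentation (Theorem~\ref{thm:dp}). In particular, the algebras so presented have the
Poincar\'e--Birkhoff--Witt property and do not depend on the diagram.

In the orthosymplectic case we recover the $R$-matrix Yangian as a Hopf
superalgebra (Corollary~\ref{cor:rtt}). The presentation of \cite{mr} then reduces
to finitely many relations between the first two coefficients of the Gaussian
generators (Corollary~\ref{cor:mr}). There are two exceptions in our statements:
$\osp_{1|2}$ needs a cubic relation, and $\psl_{n|n}$ is missing from \eqref{list}.
Both are forced (Proposition~\ref{prop:sharp}). We do not discuss $R$-matrix
presentations in the exceptional types.

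The quantization approach to Yangians of basic superalgebras, with two systems of
generators, was put forward in the short notes of Stukopin \cite{s1,s2}.
Presentations by generators of degrees zero and one go back to Levendorski\u\i\
\cite{l} and to Guay, Nakajima and Wendlandt \cite{gnw}. Super versions, with
coproducts, were given in type $A$ in \cite{ms} and in type $B(m,n)$ by Mazurenko
\cite{ma}. The starting point of \cite{ma} is an algebra whose current relations at an
odd non-isotropic node differ from those of \cite{ft,mr}. Lin and Zhang \cite{lz}
obtained a basis, a finite presentation and a coproduct for $D(2,1;a)$, and left the
passage between its Dynkin diagrams as a conjecture.

Several ideas below are borrowed. Section~\ref{sec:J} follows the plan by which
Gautam, Wendlandt and Xu \cite{gwx} proved Drinfeld's uniqueness theorem for
Lie algebras. Their proof uses Whitehead's lemma and a known presentation of $\g[t]$.
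Both have to be replaced here, and $\sll_{2|1}$ requires a second order argument.
The elements $\nu(h)$ and the comparison of two adjacent nodes come from \cite{gnw},
and the use of logarithms of the Cartan series from \cite{l}.
The first step of Lemma~\ref{lem:ext} is a device from the proof of \cite[Thm~5.4]{mr}.

\section{Definitions and preliminaries}

We work over $\CC$. Tensor products, their permutations, and exterior and symmetric
powers obey the sign rule, and all homomorphisms are even. We set
\[
[a,b]=ab-(-1)^{|a||b|}ba,\qquad \{a,b\}=ab+(-1)^{|a||b|}ba.
\]
In a Hopf superalgebra we write $\square y=y\ot1+1\ot y$ and $\partial y=\De(y)-\square y$.

Let $\g$ be in the list \eqref{list}; see \cite{k,mu} for the following facts.
Fix a nondegenerate even invariant supersymmetric form and any triangular decomposition
$\g=\n^-\oplus\h\oplus\n^+$. The root spaces $\g_\ga$ are one-dimensional, and we put $\g_0=\h$.
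If $\ga$ and $2\ga$ are roots, then $\g_{2\ga}=[\g_\ga,\g_\ga]$.
The simple roots $\al_i$ form a basis of $\h^*$, with dual basis $\varpi_i\in\h$.
Let $h_\ga\in\h$ correspond to $\ga$ under the form. Put $h_i=h_{\al_i}$ and
$b_{ij}=(\al_i,\al_j)$, and let $p_i$ be the parity of $\al_i$.
The graph joining $i\ne j$ when $b_{ij}\ne0$ is connected.
Choose generators $x_i^\pm\in\g_{\pm\al_i}$ of $\n^\pm$ with $[x_i^+,x_j^-]=\de_{ij}h_i$.
The Chevalley automorphism
\[
\omega:\ x_i^+\mapsto-x_i^-,\qquad x_i^-\mapsto-(-1)^{p_i}x_i^+,\qquad h\mapsto-h\quad(h\in\h)
\]
preserves the form. The only superalgebra of rank one in \eqref{list} is $\osp_{1|2}$.

Let $\Om\in\g\ot\g$ be the Casimir tensor and $\Om_\ga$ its component in $\g_\ga\ot\g_{-\ga}$.
Thus $\Om_{-\ga}=y\ot x$ for $x\in\g_\ga$ and $y\in\g_{-\ga}$ with $[x,y]=h_\ga$. Set
\[
\Om^-=\sum_{\ga>0}\Om_{-\ga},\qquad \de(x)=[x\ot1,\Om]=-[1\ot x,\Om],\qquad
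K=\ker\big([\ ,\ ]:\Lambda^2\g\to\g\big).
\]

Symmetrization identifies $\U(\g)$ with $S(\g)=\bigoplus_d S^d$ as a coalgebra and as a
$\g$-module. We denote by $\mu$ the supercommutative product of $S(\g)$, applied to any
number of tensor factors. So $\mu(x\ot y)=\half\{x,y\}$ for $x,y\in\g$, and
$\mu\partial=2^d-2$ on $S^d$.
An element $c\in\U(\g)^{\ot2}$ is a {\em cocycle} if
$c\ot1+(\De\ot1)c=1\ot c+(1\ot\De)c$. All elements of $\g\ot\g$ are cocycles.
{\em Cartier's theorem} says that every symmetric cocycle equals $\partial u$ for some
$u\in\U(\g)$; see \cite[Sec.~2]{d3}. In each degree this is a statement about
representations of a symmetric group, so it holds for superspaces as well.

\begin{defin}\label{def:Y}
A {\em Yangian} for $\g$ is a Hopf superalgebra $\Y$ with an exhaustive Hopf filtration
$\Y_0\subset\Y_1\subset\cdots$ and an isomorphism of graded Hopf superalgebras
$\gr\Y\cong\U(\g[t])$, such that
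\begin{equation}\label{cob}
(\De-\De^{\rm op})(y)=\de(x)\qquad\text{whenever $y\in\Y_1$ has the class $xt$ in $\Y_1/\Y_0$.}
\end{equation}
Here $\Y_0$ is identified with $\U(\g)$.
\end{defin}

The Rees construction turns this into the notion of a homogeneous quantization of the
Lie superbialgebra $\g[t]$ with the cobracket $xt^r\mapsto\de(x)(t_1^r-t_2^r)/(t_1-t_2)$.

\begin{prop}\label{prop:ex}
A Yangian for $\g$ exists.
\end{prop}

\begin{proof}
We use the universal quantization of Etingof and Kazhdan \cite{ek}, which is valid in
symmetric tensor categories; see also \cite{ge} for the super case. For a Lie superbialgebra
$\mathfrak a$ it gives a Hopf structure on $S(\mathfrak a)[[\hbar]]$ which reduces to
$\U(\mathfrak a)$ modulo $\hbar$, and for which $(\De-\De^{\rm op})/\hbar$ reduces to the cobracket.
The coefficient of $\hbar^n$ in each structure map is a linear combination of
compositions of permutations, brackets and exactly $n$ cobrackets.
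For $\mathfrak a=\g[t]$ this coefficient lowers the degree in $t$ by $n$.
Hence the series terminate on each element. Put $\hbar=1$ and filter by the degree in $t$.
\end{proof}

Note that every primitive element of $\Y_1$ lies in $\g$. Indeed, its class in $\Y_1/\Y_0$
is primitive, so it has the form $xt$, and \eqref{cob} forces $x=0$.

\section{Relations in the current superalgebra}

In this section $\LL=\bigoplus_{n\geqslant0}\LL_n$ is a graded Lie superalgebra generated
by $\LL_0=\g$ and $\LL_1$, and $\vp:\LL\to\g[t]$ is a graded epimorphism which is the identity on $\g$.
If $\vp$ is bijective in degree $a$, we write $x^{(a)}$ for the preimage of $xt^a$.

\begin{lem}\label{lem:ext}
Let $\g$ have rank at least two, and let $\vp$ be bijective in degrees less than $n$, where $n\geqslant1$.
Suppose that $h^{(1)}\in\LL_1$ and $z^{(n)}\in\LL_n$ are preimages of $ht$ and $zt^n$ such that
\begin{equation}\label{good}
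[h^{(1)},z^{(n-1)}]=\ga(h)\,z^{(n)}
\end{equation}
for all $h\in\h$, all roots $\ga$ and all $z\in\g_\ga$. Then
\begin{equation}\label{br}
[x^{(a)},y^{(b)}]=[x,y]^{(n)}
\end{equation}
for $x\in\g_\al$ and $y\in\g_\be$, provided that $\al\ne0$, $\al+\be\ne0$, $a+b=n$ and $b<n$.
\end{lem}

\begin{proof}
Let $\al,\be$ be linearly independent. Applying $\ad h^{(1)}$ to
$[x^{(c)},y^{(d)}]=[x,y]^{(n-1)}$, where $c+d=n-1$, gives
\[
\al(h)[x^{(c+1)},y^{(d)}]+\be(h)[x^{(c)},y^{(d+1)}]=(\al+\be)(h)[x,y]^{(n)}.
\]
As $h$ is arbitrary, \eqref{br} follows for all $a+b=n$.

Now let $\be\in\CC\al$, and let $\m$ be the sum of the $\g_\ga$ with $\ga\notin\CC\al$.
Then $\m+[\m,\m]$ is a nonzero ideal, so it equals $\g$. We may therefore assume that
$y=[y',y'']$ for root vectors of weights $\be',\be''\notin\CC\al$. We have
\[
[x^{(a)},y^{(b)}]=\big[[x^{(a)},y'^{(b)}],y''\big]+(-1)^{|x||y'|}\big[y'^{(b)},[x^{(a)},y'']\big].
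\]
Each of the pairs $(\al,\be')$, $(\al+\be',\be'')$, $(\al,\be'')$, $(\be',\al+\be'')$
is linearly independent, so the first case gives \eqref{br}.
\end{proof}

\begin{prop}\label{prop:one}
Suppose that the $\g$-module $\LL_1$ is generated by even preimages $h^{(1)}$ of $ht$, linear in $h\in\h$,
and by elements $x^\pm_{i,1}$, such that
\begin{gather*}
[h^{(1)},h']=0,\qquad [h^{(1)},x_i^\pm]=\pm\al_i(h)x^\pm_{i,1},\qquad [x^+_{i,1},x_i^-]=h_i^{(1)},\\
[x^\pm_{i,1},x_j^\pm]=[x_i^\pm,x^\pm_{j,1}]\qquad(i\ne j).
\end{gather*}
For $\g=\osp_{1|2}$ suppose also that $[[x^\pm_{i,1},x_i^\pm],x_i^\pm]=0$.
Then $\vp$ is bijective in degree one.
\end{prop}

\begin{proof}
Applying $\ad h^{(1)}$ to $[x_i^+,x_j^-]=\de_{ij}h_i$ gives
$[x^+_{i,1},x_j^-]=[x_i^+,x^-_{j,1}]=\de_{ij}h_i^{(1)}$. Hence the subspace
\[
\h^{(1)}+\sum_i\U(\n^+)\cdot x^+_{i,1}+\sum_i\U(\n^-)\cdot x^-_{i,1}
\]
is stable under $\g$ and equals $\LL_1$. So the zero weight space of $\LL_1$ is
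$\h^{(1)}\cong\h$. For $\osp_{1|2}$ we get $\dim\LL_1\leqslant5$, as required.

Let the rank be at least two. Call a root $\ga$ {\em good} if $[h^{(1)},\g_\ga]=0$ for all
$h\in\ker\ga$. It suffices to show that all roots are good. Indeed, \eqref{good} then defines
elements $z^{(1)}$, and by Lemma~\ref{lem:ext} these elements and $\h^{(1)}$ span a submodule
of dimension at most $\dim\g$.

By the hypotheses, all roots of the form $\pm\al_i$ and $\pm(\al_i+\al_j)$ with $i\ne j$ are good.
A root which is twice a good root is good. Suppose that $b_{ii}\ne0$ and take $j\ne i$.
The vector $\varpi_j^{(1)}$ commutes with $x_i^\pm$. It generates $\LL_1$, since it yields
$x^\pm_{j,1}$, then $h_j^{(1)}$, then $x^\pm_{l,1}$ for $l$ adjacent to $j$, and so on.
Thus $\LL_1$ is locally finite under the subalgebra $\sll_2$ or $\osp_{1|2}$ generated by $x_i^\pm$.
The usual lift of the reflection $s_i$ therefore acts compatibly on $\g$ and $\LL_1$.
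It commutes with $\vp$, so it takes $h^{(1)}$ to $(s_ih)^{(1)}$. Hence $s_i$ preserves the set of good roots.

This covers the roots supported on at most two nodes. Indeed, two adjacent nodes $i,j$ generate
one of $\sll_3$, $\mathfrak{sp}_4$, $G_2$, $\osp_{1|4}$, $\sll_{2|1}$, $\osp_{3|2}$.
In the first four cases each root is conjugate under $s_i,s_j$ to a simple root or its double.
In the fifth the positive roots are $\al_i,\al_j,\al_i+\al_j$. In the last, with $\al_i$ non-isotropic,
there are also $s_i\al_j$ and one of $2\al_i$, $2(\al_i+\al_j)$.

For a positive root $\ga$ supported on at least three nodes we use induction on the height.
Write $\g_\ga=[\g_\al,\g_\be]$ with $\al$ simple and $\be>0$, and let $\Pi$ be the plane
spanned by $\al,\be$. Let $\m$ be the sum of the positive root spaces with roots outside $\Pi$.
The ideal $\m+[\m,\m]$ of $\n^+$ contains some $x_l^+$ with $l$ in the support of $\ga$, so it contains $\g_\ga$.
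Hence $\g_\ga=[\g_{\al'},\g_{\be'}]$ for positive roots $\al',\be'\notin\Pi$.
They span a plane $\Pi'$ with $\Pi\cap\Pi'=\CC\ga$. By the induction hypothesis, $[h^{(1)},\g_\ga]=0$
if $h$ is annihilated by $\Pi$ or by $\Pi'$, and such $h$ span $\ker\ga$.
Negative roots are handled in the same way.
\end{proof}

For $\g=\osp_{1|2}$ with the simple root $\al$, the finite-dimensional simple modules are,
up to parity, the modules $V(k)$ with the weights $-k\al,(1-k)\al,\dots,k\al$, each of multiplicity one.
Comparing characters shows that $\g=V(2)$ and $K=V(3)$, and that $\g\ot\g$ has the
composition factors $V(0),\dots,V(4)$, each occurring once.

\begin{prop}\label{prop:two}
Let $\vp$ be bijective in degree one. In rank at least two suppose that
$[\h^{(1)},\h^{(1)}]=0$. For $\g=\osp_{1|2}$ suppose that $\vp$ is bijective in degree two.
Then $\vp$ is an isomorphism.
\end{prop}

\begin{proof}
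Let $n\geqslant2$ and let $\vp$ be bijective in degrees less than $n$.
The space $\LL_n$ is spanned by the brackets $[x^{(1)},y^{(n-1)}]$.

Consider a root $\ga$ such that $\vp$ is bijective on the components of $\LL_n$ of weights $\pm\ga$,
and extend the notation $z^{(n)}$ to these components.
Take $x\in\g_\ga$ and $y\in\g_{-\ga}$ with $[x,y]=h_\ga$, and put $H_a=[x^{(a)},y^{(n-a)}]$. Then
\[
[h^{(1)},h_\ga^{(n-1)}]=\ga(h)(H_{a+1}-H_a)\quad(0\leqslant a<n),\qquad
[h^{(n-1)},h_\ga^{(1)}]=\ga(h)(H_n-H_1).
\]
So $d_\ga=H_{a+1}-H_a$ is independent of $a$. Let $\be,\ga$ be two such roots, possibly equal,
with $(\be,\ga)\ne0$. Computing $[h_\be^{(n-1)},h_\ga^{(1)}]$ by both formulas gives
$d_\be=-(n-1)d_\ga$. By symmetry,
\begin{equation}\label{dzero}
d_\be=d_\ga=0\qquad\text{if}\quad n\geqslant3.
\end{equation}

Let the rank be at least two. For $z\in\g_\ga$ the expression
$[h^{(1)},[h'^{(1)},z^{(n-2)}]]=\ga(h')[h^{(1)},z^{(n-1)}]$ is symmetric in $h,h'$.
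Hence there are elements $z^{(n)}$ satisfying \eqref{good}. By Lemma~\ref{lem:ext},
$\vp$ is bijective in all nonzero weights of $\LL_n$. All $d_\ga$ vanish, by \eqref{dzero}
if $n\geqslant3$ and by the hypothesis if $n=2$. So $[\h^{(1)},\h^{(n-1)}]=0$ and $H_1=H_0$.
Thus the zero weight space of $\LL_n$ lies in $[\g,\LL_n]=\sum_{i,\pm}[x_i^\pm,\LL_n]$.
It is spanned by the elements $[x_i^+,(x_i^-)^{(n)}]=[(x_i^+)^{(n)},x_i^-]$,
so its dimension is at most $\dim\h$. This completes the induction step.

Let $\g=\osp_{1|2}$ and $n\geqslant3$. Take a basis $h,e,f,E,F$ with
$[h,e]=e$, $[e,f]=h$, $E=[e,e]$ and $F=[f,f]$. The weight $4\al$ does not occur in $\LL_n$,
because $E^{(1)}$ commutes with both factors in $E^{(n-1)}=[e^{(1)},e^{(n-2)}]$.
Put $v_a=[e^{(a)},E^{(n-a)}]$. Apply $\ad h^{(n-2)}$ to $[e^{(1)},E^{(1)}]=0$,
apply $\ad h^{(1)}$ to $[e^{(n-2)},E^{(1)}]=0$, and use the Jacobi identity for
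$e^{(1)},e^{(1)},e^{(n-2)}$. We obtain
\[
v_{n-1}+2v_1=0,\qquad v_{n-1}+2v_{n-2}=0,\qquad 2v_1+v_{n-2}=0.
\]
So $v_1=v_{n-1}=0$, and the weight $3\al$ does not occur either.
As $\LL_n$ is a quotient of $\g\ot\g$, the map $\vp$ is bijective in the weights $\pm2\al$.
By \eqref{dzero} we get $d_{2\al}=0$ and $[h^{(1)},h^{(n-1)}]=0$. Therefore $[E^{(a)},F^{(n-a)}]$ and
$[e^{(a)},f^{(n-a)}]$ are independent of $a$ for $0<a<n$.
The former is a multiple of the latter, as one sees by expanding $[E^{(1)},[f^{(1)},f^{(n-2)}]]$.
So the zero weight space of $\LL_n$ is one-dimensional. Every $V(k)$ has the weight zero, hence $\LL_n$ is simple.
\end{proof}

\begin{cor}\label{cor:hom}
{\rm(a)} An extension of the adjoint module by itself splits if $\h$ acts on it semisimply.
{\rm(b)} Every homomorphism of $\g$-modules $\psi:K\to\g$ is zero.
\end{cor}

\begin{proof}
(a) Lift the highest vector to a homogeneous weight vector. The lift is annihilated by $\n^+$.
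The submodule it generates has a one-dimensional highest weight space,
so it is a complement to the simple submodule $\g$.

(b) For $\osp_{1|2}$ this holds because $K=V(3)$. In higher rank, $\Lambda^2\h$ generates $K$.
To see this, let $\mathfrak f$ be the free Lie superalgebra on the adjoint module, and apply
Proposition~\ref{prop:two} to the quotient of $\g\ltimes\mathfrak f$ by the ideal generated by $\Lambda^2\h$.
By (a), the pushout of $0\to K\to\Lambda^2\g\to\g\to0$ along $\psi$ splits, so $\psi$ extends to $\Lambda^2\g$.
The identity
\[
2\,h\wedge h_i=x_i^+\cdot(h\wedge x_i^-)-(-1)^{p_i}x_i^-\cdot(h\wedge x_i^+)
\]
shows that $\psi(h\wedge h_i)\in\CC h_i$. Hence $\psi(h_j\wedge h_i)\in\CC h_i\cap\CC h_j=0$ for $i\ne j$.
\end{proof}

\section{The $J$-presentation}\label{sec:J}

Define a homomorphism of $\g$-modules $\Theta:\Lambda^2\g\to S^3\subset\U(\g)$ by
\[
\Theta(x\wedge y)=\tfrac1{24}\,\mu\big([\de(x),\de(y)]\big).
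\]
Here we use that the commutator of two elements of $\g\ot\g$ lies in $S^1\ot S^2+S^2\ot S^1$.

\begin{thm}\label{thm:J}
Every Yangian for $\g$ is generated by $\U(\g)$ and elements $J(x)$, linear in $x\in\g$ and of the parity
of $x$, with the defining relations
\begin{gather}
[x,J(y)]=J([x,y]),\label{J1}\\
\sum_a[J(x_a),J(y_a)]=\Theta\Big(\sum_ax_a\wedge y_a\Big)\qquad\text{whenever}\quad\sum_a[x_a,y_a]=0.\label{J2}
\end{gather}
The element $J(x)\in\Y_1$ has the class $xt$, and $\De J(x)=\square J(x)+\half\de(x)$.
In particular, the Yangian is unique up to an isomorphism of filtered Hopf superalgebras.
\end{thm}

\begin{proof}
We first construct $J$. If $y\in\Y_1$ has the class $xt$, then $\partial y-\half\de(x)$ is a
cocycle in $\U(\g)^{\ot2}$, and it is symmetric by \eqref{cob}. By Cartier's theorem we can
change $y$ by an element of $\U(\g)$ to get $\partial y=\half\de(x)$.
The elements $y$ with this property, for all $x$, form a $\g$-module $M$ with an exact sequence
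\[
0\to\g\to M\to\g\to0.
\]
We need to split it. The nilpotent part of $\ad h$ on $M$, for $h\in\h$, commutes with $\g$.
By Schur's lemma it equals $\la(h)$ times the composition $M\to\g\subset M$, for some $\la\in\h^*$.
By Corollary~\ref{cor:hom}(a), it is enough to prove that $\la=0$.

Choose for the moment an even linear section $J:\g\to M$ preserving generalized weight spaces. Then
\[
[h,J(h')]=\la(h)h',\qquad [J(h),x]=\ga(h)J(x)+c_\ga(h)x\quad(x\in\g_\ga)
\]
for some $c_\ga\in\h^*$. Put $\eta_\ga=c_\ga+c_{-\ga}$. Computing $[J(k),h_\ga]$ in two ways gives
\begin{equation}\label{lam}
-\la(h_\ga)\,k=\eta_\ga(k)\,h_\ga\qquad\text{for}\quad k\in\ker\ga.
\end{equation}
In rank at least three we can take $k\notin\CC h_\ga$, so $\la=0$. In any rank, $\la(h_\ga)=0$ for even $\ga$,
by the representation theory of $\sll_2$. This leaves only $\g=\sll_{2|1}\cong\osp_{2|2}$.

In that case take isotropic roots $\al,\be$ such that $\al+\be$ is an even root, and put $b=(\al,\be)\ne0$.
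Then $\la(h_\be)=-\la(h_\al)$. For any $x,y\in\g$ we have
\begin{equation}\label{dJJ}
\partial[J(x),J(y)]=\half[\square J(x),\de(y)]+\half[\de(x),\square J(y)]+\tfrac14[\de(x),\de(y)].
\end{equation}
Since $\de(h)=\sum_\ga\ga(h)\Om_\ga$, the element $w=[J(h_\al),J(h_\be)]\in\Y_1$ satisfies
\[
\partial w=\half\sum_\ga\chi(\ga)\Om_\ga+\tfrac14[\de(h_\al),\de(h_\be)],\qquad
\chi(\ga)=\ga(h_\be)\eta_\ga(h_\al)-\ga(h_\al)\eta_\ga(h_\be).
\]
The class of $w$ is thus primitive of weight zero, so it equals $ht$ for some $h\in\h$.
The first term of $\partial w$ is skew-symmetric and the second is symmetric.
Hence \eqref{cob} gives $\chi(\ga)=\ga(h)$, and so $\chi(\al+\be)=\chi(\al)+\chi(\be)$.
On the other hand, \eqref{lam} gives
\[
\chi(\al)=-b\la(h_\al),\qquad\chi(\be)=b\la(h_\be)=-b\la(h_\al),\qquad
\chi(\al+\be)=b\,\eta_{\al+\be}(h_\al-h_\be)=0.
\]
Therefore $\la=0$ in this case too. From now on $J$ is a splitting, so that \eqref{J1} holds.

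For $\kappa=\sum x_a\wedge y_a\in K$ put $B(\kappa)=\sum[J(x_a),J(y_a)]\in\Y_1$.
By \eqref{J1} and the Jacobi identity, the first two terms on the right of \eqref{dJJ} add up to
$\half(J\ot1+1\ot J)\de([x,y])$. Hence
\[
\partial B(\kappa)=\tfrac14\sum_a[\de(x_a),\de(y_a)].
\]
This is a symmetric cocycle of degree three, so it equals $\partial u$ with $u\in S^3$.
As $\mu\partial u=6u$, we have $u=\Theta(\kappa)$. The values of $B-\Theta$ are thus primitive,
and $B-\Theta$ is a homomorphism $K\to\g$. It vanishes by Corollary~\ref{cor:hom}(b), which proves \eqref{J2}.

Finally, let $\widehat\Y$ be the algebra with the stated presentation, filtered by $\deg x=0$ and $\deg J(x)=1$.
By Proposition~\ref{prop:two}, the top degree terms of its relations define $\U(\g[t])$.
We get homomorphisms $\U(\g[t])\to\gr\widehat\Y\to\gr\Y$. The first is surjective and
the composition is bijective. Hence $\widehat\Y\to\Y$ is an isomorphism of filtered algebras.
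\end{proof}

We now denote the Yangian by $\Y(\g)$. The assignment $x\mapsto-\omega(x)$, $J(x)\mapsto-J(\omega(x))$
defines an anti-automorphism $\tau$ of $\Y(\g)$, with $\tau(ab)=(-1)^{|a||b|}\tau(b)\tau(a)$.
Indeed, it preserves \eqref{J1} and takes $B(\kappa)-\Theta(\kappa)$ to $-B(\omega\kappa)+\Theta(\omega\kappa)$.

\section{Drinfeld-type presentations}

\subsection{Relations in low degrees}

For $x\in\g$ set $T(x)=J(x)+\half\mu([x\ot1,\Om^-])$. For $h\in\h$ this reads
\[
T(h)=J(h)-\nu(h),\qquad\nu(h)=\half\sum_{\ga>0}\ga(h)\,\mu(\Om_{-\ga}).
\]
Both $\omega$ and $\tau$ fix $\nu(h)$, so $\tau$ fixes $T(h)$.
Since $\partial\mu(\Om_{-\ga})=\Om_\ga+\Om_{-\ga}$, we have
\begin{equation}\label{cop}
\De T(h)=\square T(h)-\sum_{\ga>0}\ga(h)\,\Om_{-\ga}.
\end{equation}
Introduce the elements
\begin{equation}\label{gens}
x^\pm_{i,r}=\big({\pm}\ad T(\varpi_i)\big)^rx_i^\pm,\qquad k_{i,r}=[x^+_{i,r},x_i^-]\qquad(r\geqslant0).
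\end{equation}
Note that $\tau(x^+_{i,r})=x^-_{i,r}$ and $\tau(x^-_{i,r})=(-1)^{p_i}x^+_{i,r}$.

\begin{prop}\label{prop:low}
For all $h,h'\in\h$ and all $i,j$ we have
\begin{gather}
[T(h),h']=[T(h),T(h')]=0,\qquad [T(h),x_i^\pm]=\pm\al_i(h)\,x^\pm_{i,1},\label{F1}\\
[x^+_{i,1},x_i^-]=T(h_i)+\half h_i^2,\label{F2}\\
[x^\pm_{i,1},x_j^\pm]-[x_i^\pm,x^\pm_{j,1}]=\pm\half b_{ij}\{x_i^\pm,x_j^\pm\}.\label{F3}
\end{gather}
If $\al_i$ is odd and non-isotropic, then also
\begin{equation}\label{F4}
[x^\pm_{i,1},(x_i^\pm)^2]=\pm2b_{ii}\,(x_i^\pm)^3.
\end{equation}
\end{prop}

\begin{proof}
Sorting the terms of $[\Om,\square x_j^\pm]=0$ by the weight of the first factor gives
$[\Om^-,\square x_j^+]=-h_j\ot x_j^+$ and $[\Om^-,\square x_j^-]=x_j^-\ot h_j$. Therefore
\begin{align*}
[T(x),x_j^+]&=T([x,x_j^+])+\tfrac14\{[h_j,x],x_j^+\},\\
[T(x),x_j^-]&=T([x,x_j^-])+\tfrac14\{[x,x_j^-],h_j\}.
\end{align*}
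Taking $x=h$ gives the last relation in \eqref{F1} with the upper sign, and $x^+_{i,1}=T(x_i^+)$.
Taking $x=x_i^+$ gives \eqref{F2} and \eqref{F3}. For odd $\al_i$ it also gives
$[x^+_{i,1},x_i^+]=T([x_i^+,x_i^+])$, and then $x=[x_i^+,x_i^+]$ gives \eqref{F4}.
The lower signs follow by applying $\tau$.

It remains to show that $[T(h),T(h')]=0$; cf.\ \cite[Sec.~4]{gnw}.
The commutator $[J(h),\nu(h')]$ is a sum of terms proportional to $\ga(h)\ga(h')$,
so it is symmetric in $h,h'$. Hence
\begin{equation}\label{TT}
[T(h),T(h')]=\Theta(h\wedge h')+[\nu(h),\nu(h')].
\end{equation}
This element lies in $S^3\oplus S^1$, as it changes sign under the antipode of $\U(\g)$.
Its component in $S^1$ comes from the second summand, so it belongs to $\h$ and is fixed by $\omega$.
This component is therefore zero.

For $\al+\be+\ga=0$ let $\phi_{\al\be\ga}$ be the image under $\mu$ of the component of
$[\Om_{12},\Om_{13}]$ in $\g_\al\ot\g_\be\ot\g_\ga$. It is alternating in its indices. So
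\[
a_{\al\be\ga}=\big(\be(h)\ga(h')-\be(h')\ga(h)\big)\phi_{\al\be\ga}
\]
is symmetric, and it vanishes if an index is zero. Let $\epsilon_\be=\pm1$ be the sign of the root $\be$.
We have $\de(h)=-\sum\be(h)\Om_{-\be}$ and $\nu(h)=\frac14\sum\epsilon_\be\be(h)\mu(\Om_{-\be})$, summed over all roots.
By the Leibniz rule, the components in $S^3$ of the two summands in \eqref{TT} are
\[
\tfrac2{24}\sum\be(h)\ga(h')\phi_{\al\be\ga}=\tfrac1{24}\sum a_{\al\be\ga},\qquad
\tfrac4{16}\sum\epsilon_\be\epsilon_\ga\be(h)\ga(h')\phi_{\al\be\ga}=\tfrac18\sum\epsilon_\be\epsilon_\ga a_{\al\be\ga}.
\]
They cancel, because $\epsilon_\al\epsilon_\be+\epsilon_\be\epsilon_\ga+\epsilon_\ga\epsilon_\al=-1$
for any three roots with sum zero.
\end{proof}

It follows from \eqref{F1} that
\begin{equation}\label{shift}
[T(h),x^\pm_{i,r}]=\pm\al_i(h)\,x^\pm_{i,r+1}\qquad(r\geqslant0).
\end{equation}

\begin{prop}\label{prop:black}
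If $\al_i$ is odd and non-isotropic, then
\begin{gather}
\big[x^+_{i,1},[x^+_{i,1},x_i^+]\big]=\half b_{ii}\big\{x_i^+,[x^+_{i,1},x_i^+]\big\},\label{F5}\\
[x^+_{i,2},x_i^+]-[x^+_{i,1},x^+_{i,1}]=\half b_{ii}\{x^+_{i,1},x_i^+\}+\half b_{ii}^2(x_i^+)^2.\label{X}
\end{gather}
These two relations are equivalent modulo \eqref{F1}, \eqref{F2}, \eqref{F4} and the relations of $\U(\g)$.
\end{prop}

\begin{proof}
With $b=b_{ii}$, put $e_r=b^{-r}x^+_{i,r}$, $e=e_0$, $f=b^{-1}x_i^-$, $h=b^{-1}h_i$,
$T=b^{-2}T(h_i)$ and $E=[e_1,e]$. Then
\begin{gather*}
[h,e_r]=e_r,\qquad[T,e_r]=e_{r+1},\qquad[f,e]=h,\qquad[f,e_1]=T+\half h^2,\\
[E,e]=[e_1,e^2]=2e^3,\qquad[f,E]=2e_1+\half\{h,e\}.
\end{gather*}
Relations \eqref{F5} and \eqref{X} say, respectively, that the elements
\[
Z=[e_1,E]-\half\{e,E\},\qquad X=[e_2,e]-[e_1,e_1]-\half\{e_1,e\}-\half e^2
\]
vanish. We have
\begin{align*}
[f,[e_1,E]]&=[e_2,e]-[e_1,e_1]+\half\{h,E\}+\half\{e_1,e\},\\
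[f,\{e,E\}]&=\{h,E\}+2\{e_1,e\}+e^2,
\end{align*}
so $[f,Z]=X$. Applying $\ad T$ to $[e_1,e^2]=2e^3$ gives
$[e_2,e^2]+[e_1,E]=2(e_1e^2+ee_1e+e^2e_1)$, whence $[X,e]=-3Z$. This proves the equivalence.

Let $\De'(y)$ be the part of $\De(y)$ whose first tensor factor has weight in $\ZZ\al_i$.
All weights $\be$ of the first factors of $\De(e)$ and $\De(T)$ satisfy $\be(\varpi_j)\leqslant0$ for $j\ne i$.
Hence $\De'$ is multiplicative on the subalgebra generated by $e$ and $T$.
Since $[e^2,f^2]=-h$, formula \eqref{cop} gives $\De'T=\square T-f\ot e+4f^2\ot e^2$.
So $\De'e_1=\square e_1+A$ and $\De'E=\square E+B$, where
\[
A=h\ot e+2f\ot e^2,\qquad B=-e\ot e+4h\ot e^2.
\]
We compute
\begin{align*}
[\square e_1,B]&=e\ot E-E\ot e-4e_1\ot e^2+8h\ot e^3,\\
[A,\square E]&=2E\ot e+(4e_1+\{h,e\})\ot e^2-2h\ot e^3-8f\ot e^4,\\
[A,B]&=\{h,e\}\ot e^2-2h\ot e^3+8f\ot e^4.
\end{align*}
The sum of these is $e\ot E+E\ot e+2\{h,e\}\ot e^2+4h\ot e^3$, which equals
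$\half(\De'-\square)\{e,E\}$. Thus $\De'Z=\square Z$.

Suppose that $Z\ne0$. Regard its top degree class $\bar Z\in\U(\g[t])$ as an element of $S(\g[t])$.
It is annihilated by $\ad(\varpi_jt)$ for each $j\ne i$. Suppose that $\bar Z$ involves a variable $xt^r$
with $x\in\g_\be$ and $\be(\varpi_j)\ne0$, and take $r$ maximal. The derivative of $[\varpi_jt,\bar Z]$
with respect to $xt^{r+1}$ is then $\be(\varpi_j)$ times the derivative of $\bar Z$ with respect to $xt^r$.
This is nonzero, which is impossible. So only variables with weights in $\ZZ\al_i$ occur in $\bar Z$, and
$\De\bar Z=\De'\bar Z=\square\bar Z$. Hence $\bar Z\in\g[t]$. But its weight $3\al_i$ is not a root, a contradiction.
\end{proof}

\subsection{Presentations of the Yangians}

\begin{thm}\label{thm:fin}
If $\g\ne\osp_{1|2}$, the Yangian $\Y(\g)$ is generated by $\U(\g)$, even elements $T(h)$, linear in $h\in\h$,
and elements $x^\pm_{i,1}$ of parity $p_i$, with the defining relations \eqref{F1}, \eqref{F2},
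and \eqref{F3} for $i\ne j$. For $\g=\osp_{1|2}$ the same holds with \eqref{F4} and \eqref{F5} added.
The coproduct is determined by \eqref{cop} and by $\De x=\square x$ for $x\in\g$.
\end{thm}

\begin{proof}
The relations hold by Propositions~\ref{prop:low} and \ref{prop:black}.
Their top degree terms define $\U(\LL)$ for a graded Lie superalgebra $\LL$ mapping onto $\g[t]$.
This map is bijective in degree one by Proposition~\ref{prop:one}. For $\osp_{1|2}$ it is also bijective in
degree two, since the top term of \eqref{F5} is a nonzero vector of the simple module $K$.
So $\LL\cong\g[t]$ by Proposition~\ref{prop:two}. The last paragraph of the proof of Theorem~\ref{thm:J} now applies.
\end{proof}

For an expression $A_{r,s}$ depending on the indices $r,s$, put $\nabla A_{r,s}=A_{r+1,s}-A_{r,s+1}$.
Define the polynomials
\[
P^\pm_{ij}(v)=\begin{cases}
v\mp\half b_{ij}&\text{if $i\ne j$ or $p_i=0$,}\\
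1&\text{if $i=j$, $p_i=1$ and $b_{ii}=0$,}\\
(v\mp b_{ii})(v\pm\half b_{ii})&\text{if $i=j$, $p_i=1$ and $b_{ii}\ne0$.}
\end{cases}
\]
We set $k_{i,-1}=1$ and $k_{i,r}=0$ for $r<-1$.

\begin{thm}\label{thm:dp}
Let $\g$ be in the list \eqref{list}, with any system of simple roots.
The Yangian $\Y(\g)$ is generated by the even elements $k_{i,r}$ and the elements $x^\pm_{i,r}$ of parity $p_i$,
$r\geqslant0$, with the following defining relations.
The elements $k_{i,0},x^\pm_{i,0}$ satisfy the relations between $h_i,x_i^\pm$ in $\g$, and for $r,s\geqslant0$,
\begin{align}
[k_{i,r},k_{j,s}]&=0,\label{D1}\\
[x^+_{i,r},x^-_{j,s}]&=\de_{ij}\,k_{i,r+s},\label{D2}\\
P^\pm_{ij}(\nabla)\,k_{i,r}\,x^\pm_{j,s}&=P^\mp_{ij}(\nabla)\,x^\pm_{j,s}\,k_{i,r},\label{D3}\\
P^\pm_{ij}(\nabla)\,x^\pm_{i,r}\,x^\pm_{j,s}&=(-1)^{p_ip_j}P^\mp_{ij}(\nabla)\,x^\pm_{j,s}\,x^\pm_{i,r},\label{D4}
\end{align}
where \eqref{D3} is also imposed for $r<0$. For $\g=\osp_{1|2}$ the two relations \eqref{F4} are added.
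\end{thm}

Serre-type presentations of $\g$ for all Dynkin diagrams can be found in \cite{z}.

\begin{proof}
Put $k_i(u)=\sum_rk_{i,r}u^{-r-1}$ and $g_{ij}=P^-_{ij}/P^+_{ij}$.
In all cases $\log g_{ij}(v)=b_{ij}v^{-1}+O(v^{-3})$.
Let $q\mapsto x_j^\pm[q]$ be the linear map with $z^s\mapsto x^\pm_{j,s}$, applied to series in $u^{-1}$
coefficientwise. Then \eqref{D3} is equivalent to
\begin{equation}\label{conj}
k_i(u)\,x_j^\pm[q]\,k_i(u)^{-1}=x_j^\pm\big[g_{ij}(u-z)^{\pm1}q\big]\qquad(q\in\CC[z]).
\end{equation}
Modulo $u^{-3}$ this says that
\begin{equation}\label{lowk}
[k_{i,0},x^\pm_{j,s}]=\pm b_{ij}x^\pm_{j,s},\qquad
[k_{i,1}-\half k_{i,0}^2,x^\pm_{j,s}]=\pm b_{ij}x^\pm_{j,s+1},
\end{equation}
and these relations imply all cases of \eqref{D3} with $r<0$.
They hold for the elements \eqref{gens} by \eqref{F2} and \eqref{shift}.
We verify the other relations, assuming in Steps 1--3 that the rank is at least two.

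{\em Step 1: distinct nodes.} Let $i\ne j$. Relations \eqref{D2} and \eqref{D4} hold for $r=s=0$, by \eqref{F3}.
Applying $\ad T(\varpi_i)$ and $\ad T(\varpi_j)$ gives them for all $r,s$.
The bracket of \eqref{D4} with $x_i^-$ then gives \eqref{D3} and \eqref{conj} with the upper sign.
Applying $\tau$, we get \eqref{conj} with the lower sign and with $k_i(u)$ replaced by $\tau k_i(u)$.
Here $\tau k_{i,r}=[x_i^+,x^-_{i,r}]$.

{\em Step 2: relation \eqref{D2} for $i=j$.} Define a linear map $H_i$ on $\CC[z,w]$ by
$H_i(z^rw^s)=[x^+_{i,r},x^-_{i,s}]$. Suppose that \eqref{D2} holds for all $i$ when $r+s<n$. By \eqref{shift},
\[
[T(h),k_{i,n-1}]=\al_i(h)\,d_i,\qquad d_i=H_i\big((z-w)z^rw^s\big)\quad\text{for any}\quad r+s=n-1.
\]
We must show that $d_i=0$. For $n\leqslant2$ this follows from \eqref{F1} and \eqref{F2}.
Let $n\geqslant3$ and choose $j\ne i$ with $b_{ij}\ne0$.
Modulo $u^{-n-1}$ we have $\tau k_i(u)\equiv k_i(u)$, so Step~1 gives
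\[
k_i(u)\,k_{j,1}\,k_i(u)^{-1}\equiv H_j\Big(z\,\frac{g_{ij}(u-z)}{g_{ij}(u-w)}\Big).
\]
For $r\geqslant0$ the coefficient of $u^{-r-1}$ in the fraction vanishes at $z=w$, and it equals
$b_{ij}(z^r-w^r)$ plus terms of lower degree. By the induction hypothesis, $H_j$ annihilates
the polynomials of degree less than $n$ which vanish at $z=w$.
So the right hand side is congruent to $k_{j,1}+(n-1)b_{ij}d_ju^{-n}$. Hence
\[
(n-1)b_{ij}d_j=[k_{i,n-1},k_{j,1}]=[k_{i,n-1},T(h_j)]=-b_{ij}d_i.
\]
Exchanging $i$ and $j$, we conclude that $d_i=0$. This proves \eqref{D2}, and also that $[T(h),k_{i,r}]=0$ and
$\tau k_{i,r}=k_{i,r}$. By the last property it is enough to treat the upper signs from now on.

{\em Step 3: the remaining relations.} Let $C_{r,s}$ and $R_{r,s}$ be the differences of the two sides
of \eqref{D3} and \eqref{D4}, respectively, for $j=i$.
Since $P^\pm_{ii}(-v)=-(-1)^{p_i}P^\mp_{ii}(v)$, relation \eqref{D2} gives
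\begin{equation}\label{RC}
[R_{r,s},x^-_{i,c}]=(-1)^{p_i}(C_{r+c,s}+C_{s+c,r}).
\end{equation}
We have $R_{0,0}=0$. For even $\al_i$ this is \eqref{F3} with $i=j$, for isotropic $\al_i$ it is $(x_i^+)^2=0$,
and otherwise it is \eqref{X}. So $C_{c,0}=0$ for all $c\geqslant0$, and applying $\ad T(\varpi_i)$ gives $C_{c,s}=0$.
Thus \eqref{D3} and \eqref{conj} hold for all $i,j$.

By \eqref{D2}, the bracket $[x_j^+[q],x_j^-[q']]$ depends only on the product $qq'$.
By \eqref{conj} it is therefore fixed under conjugation by $k_i(u)$. This proves \eqref{D1}.

Taking logarithms in \eqref{conj} gives $[\log k_i(u),x_j^\pm[q]]=\pm x_j^\pm[q\log g_{ij}(u-z)]$.
The coefficient of $u^{-r-1}$ in $\log g_{ij}(u-z)$ is $b_{ij}z^r$ plus terms of lower degree, and the matrix
$[b_{ij}]$ is invertible. Hence there are linear combinations $D_{i,r}$ of the coefficients of the series
$\log k_l(u)$ such that
\begin{equation}\label{der}
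[D_{i,r},x^\pm_{j,s}]=\pm\de_{ij}\,x^\pm_{j,r+s}.
\end{equation}
Represent $x^+_{i,a}x^+_{i,b}$ by $z^aw^b$. Then $R_{r,s}$ is represented by $P^+_{ii}(z-w)(z^rw^s+z^sw^r)$,
and $\ad D_{i,r}$ acts as multiplication by $z^r+w^r$. Power sums generate the symmetric polynomials,
so $R_{0,0}=0$ implies \eqref{D4}.

{\em Step 4: rank one.} By Theorem~\ref{thm:fin} and Propositions~\ref{prop:low} and \ref{prop:black},
the odd node of $\osp_{1|4}$ gives a filtered homomorphism $\Y(\osp_{1|2})\to\Y(\osp_{1|4})$,
for matching invariant forms. It is injective, because the associated graded map is induced by the inclusion
$\osp_{1|2}[t]\subset\osp_{1|4}[t]$. It respects the elements \eqref{gens}, so \eqref{D1}--\eqref{D4} hold in $\Y(\osp_{1|2})$.

{\em Step 5: completeness.} Let $\widehat\Y$ be the algebra with the stated presentation.
We have constructed a homomorphism $\widehat\Y\to\Y(\g)$. In $\widehat\Y$ define $T(h)$ by linearity and
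$T(h_i)=k_{i,1}-\half k_{i,0}^2$. Then \eqref{D1}, \eqref{D2}, \eqref{D4} and \eqref{lowk} imply \eqref{F1}--\eqref{F3}.
For $\osp_{1|2}$, relation \eqref{D4} includes \eqref{X}, which implies \eqref{F5} by Proposition~\ref{prop:black}.
So Theorem~\ref{thm:fin} gives a homomorphism $\Y(\g)\to\widehat\Y$. It is surjective by \eqref{lowk} and \eqref{D2},
and the composition $\Y(\g)\to\widehat\Y\to\Y(\g)$ is the identity. Both maps are therefore isomorphisms.
\end{proof}

For each positive root $\ga$ write a nonzero vector of $\g_{\pm\ga}$ as an iterated bracket of the $x_i^\pm$.
Define $x^\pm_{\ga,r}$ by replacing one of its factors $x_i^\pm$ with $x^\pm_{i,r}$.

\begin{cor}
{\rm(a)} The ordered monomials in the $x^\pm_{\ga,r}$ and $k_{i,r}$, with no odd element repeated, form a basis of $\Y(\g)$.

{\rm(b)} Take a relation between the $x_i^+$ in $\U(\g)$ which is homogeneous of degree $n_i$ in each $x_i^+$.
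In each monomial replace the $a$-th occurrence of $x_i^+$ by $x^+_{i,r_{ia}}$, and symmetrize in
$r_{i1},\dots,r_{in_i}$ for every $i$. The resulting relation holds in $\Y(\g)$, and likewise for the $x_i^-$.
In particular, the current versions of all Serre relations hold.
\end{cor}

\begin{proof}
The classes of the elements in (a) form a basis of $\g[t]$.
Part (b) follows from \eqref{der} by the power sum argument of Step~3.
\end{proof}

\begin{prop}\label{prop:sharp}
{\rm(a)} For $\g=\osp_{1|2}$, relations \eqref{F4} cannot be omitted from Theorem~\ref{thm:dp}.

{\rm(b)} For $n\geqslant2$, no $\CC[\hbar]$-algebra which reduces to $\U(\psl_{n|n}[t])$ modulo $\hbar$ is finitely presented.
\end{prop}

\begin{proof}
(a) We drop the index $i$. Let $F$ be the free algebra on odd generators $y_0,y_1,\dots$, and identify
$y_{r_1}\cdots y_{r_d}$ with $z_1^{r_1}\cdots z_d^{r_d}$. Let $x_r^+$ act as left multiplication by $y_r$,
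and let $k(u)$ act on words of length $d$ as multiplication by $\prod_{a=1}^dg(u-z_a)$.
There are unique operators $x_s^-$ which annihilate $1$ and satisfy \eqref{D2}.
Relation \eqref{D1} and the upper case of \eqref{conj} are clear. The lower case follows from
the uniqueness, since $k(u)x^-[g(u-z)z^s]k(u)^{-1}$ has the properties defining $x^-_s$.

By \eqref{RC}, the $R_{r,s}$ commute with all $x_c^-$. So the two-sided ideal $I\subset F$ generated by the
$R_{r,s}\cdot1$ is stable under all our operators. In the same way, the differences of the two sides of \eqref{D4}
with the lower sign commute with all $x_c^+$. They annihilate $1$, so they vanish on $F$.
Thus \eqref{D1}--\eqref{D4} hold on $F/I$, and they include the relations of $\g$.
The elements of $I$ of length three vanish when $z_1-z_2=b$ and $z_2-z_3=-b/2$.
The vector $([x_1^+,(x_0^+)^2]-2b(x_0^+)^3)\cdot1=z_1-z_3-2b$ does not.

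(b) The algebra $\U(\sll_{n|n}[t])$ is finitely generated. The kernel of its projection onto $\U(\psl_{n|n}[t])$
is generated by the central elements $ct^r$, $r\geqslant0$, where $c$ is the identity matrix.
By the Poincar\'e--Birkhoff--Witt theorem this ideal is not finitely generated.
So $\U(\psl_{n|n}[t])$ is not finitely presented, and the claim follows.
\end{proof}

\subsection{Orthosymplectic Yangians}

Let $\g=\osp_{N|2m}$, with the vector representation $\rho$. The $R$-matrix Yangian $\Y^R(\g)$ of \cite{aacfr}
is generated by the entries of $L(u)=1+\sum_{r\geqslant1}L^{(r)}u^{-r}$, with the relations
\[
R(u-v)L_1(u)L_2(v)=L_2(v)L_1(u)R(u-v),\qquad L(u-\varkappa)L^t(u)=1.
\]
Here $R(u)=1-P/u+Q/(u-\varkappa)$ and $\varkappa=N/2-m-1$, where $P$ is the graded permutation and $Q$ is its
partial super-transpose. The coproduct is $L(u)\mapsto L_{01}(u)L_{02}(u)$, where $0$ labels the matrix factor.
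We use the Poincar\'e--Birkhoff--Witt theorem for this algebra; see \cite{aacfr} and \cite[Sec.~3]{ft}.
For the filtration with $\deg L^{(r)}=r-1$, it gives $\gr\Y^R(\g)\cong\U(\g[t])$, and the class of $L^{(r)}$ is
$-(\rho\ot1)(\Om)\,t^{r-1}$ for a suitable normalization of the form.

\begin{cor}\label{cor:rtt}
For all $N,m\geqslant1$, the Hopf superalgebras $\Y^R(\osp_{N|2m})$ and $\Y(\osp_{N|2m})$ are isomorphic.
So the $R$-matrix Yangian has the presentations of Theorems~\ref{thm:J}, \ref{thm:fin} and \ref{thm:dp}.
\end{cor}

\begin{proof}
The classes of the entries of $L^{(r)}$ are primitive. With $\rho$ applied in the factor $0$, we have
\[
(\De-\De^{\rm op})L^{(2)}=[\Om_{01},\Om_{02}]=-[\Om_{01},\Om_{12}]=-(\rho\ot\de)(\Om).
\]
This is \eqref{cob}. So $\Y^R(\g)$ satisfies Definition~\ref{def:Y}, and Theorem~\ref{thm:J} applies.
\end{proof}

In particular, Proposition~\ref{prop:ex} is not needed in the orthosymplectic case.
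Finally, let $N=1$ and let $\kappa_{ir},\xi^\pm_{ir}$ be the Gaussian generators of \cite[Cor.~5.9]{mr}.
In the normalization used there, $b_{ii}=-2$ for $i<m$, $b_{mm}=-1$ and $b_{i,i+1}=1$.

\begin{cor}\label{cor:mr}
The assignment $k_{i,r}\mapsto\kappa_{ir}$, $x^\pm_{i,r}\mapsto\xi^\pm_{ir}$ defines an algebra isomorphism
$\Y(\osp_{1|2m})\to\Y^R(\osp_{1|2m})$. Hence for $m\geqslant2$ the algebra $\Y^R(\osp_{1|2m})$ is presented by the
generators $\kappa_{ir},\xi^\pm_{ir}$ with $r=0,1$, the relations of $\osp_{1|2m}$, and \eqref{F1}--\eqref{F3}
with $T(h_i)=\kappa_{i1}-\half\kappa_{i0}^2$. For $m=1$ one adds \eqref{F4} and \eqref{F5}.
\end{cor}

\begin{proof}
Written in terms of coefficients, the relations of \cite[Cor.~5.9]{mr} include those of $\g$, together with
\eqref{D1}, \eqref{D2}, \eqref{lowk} and \eqref{F3}. For $m=1$, the coefficients of $u^{-2}$ in the Serre-type relations of
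\cite[Cor.~4.6]{mr} are \eqref{F4}. Multiplying the formula for $[f(u),f(v)]$ given there by $(u-v)^2$ and taking
the coefficient of $u^{-1}v^{-1}$ gives \eqref{X}.
So Theorem~\ref{thm:fin} provides a filtered homomorphism. It has the stated values by \eqref{lowk} and \eqref{D2}.
The classes of $\xi^\pm_{ir}$ are $t^r$ times root vectors which generate $\g$.
The associated graded map is therefore induced by a surjective graded endomorphism of $\g[t]$,
and such an endomorphism is bijective.
\end{proof}

\end{document}
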